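\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}

\title{Worst-Case Best-Response Dynamics in Lottery Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study best-response dynamics in lottery contests with $n\ge3$ homogeneous agents who move in an arbitrary order. Earlier rates of convergence required the mover to be random or favorably chosen. We show that the worst-case number of moves with relative gain above $\eps$ is $\Theta(\min\{n^3/\eps,\,n^4/\sqrt\eps\})$ for $n\ge4\log_2(1/\eps)+8$, and $\Theta(\log^{n-1}(1/\eps))$ for fixed $n$. In the remaining range it is an explicit binomial coefficient, up to a factor polynomial in $n$. A badly scaled initial profile adds only a doubly logarithmic term. In particular, no bound polynomial in $n$ and $\log(1/\eps)$ is possible. If time is measured in rounds in which everyone moves, the worst case is $O(n^2\log(n/\eps))$, and this is tight for small $\eps$.
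\end{abstract}

\section{Introduction}
In a contest, agents spend effort that they cannot recover in the hope of winning a prize. Tullock's lottery contest~\cite{Tul} divides the prize in proportion to effort. It is a standard model of rent seeking and of the competition among proof-of-work miners. The game has a unique equilibrium, and we ask how soon agents find it if they take turns best responding.

With two agents the turns are forced. With $n\ge3$ agents, the answer depends on who moves next. The main theorem of Ghosh and Goldberg~\cite{GG} treats homogeneous agents and leaves this choice to chance: every agent but the last mover is selected with probability at least $L>0$, and no agent with probability above $U<1/2$. Under uniform selection, it gives an $\eps$-approximate equilibrium within $O(n\log(n/(\eps\delta))+\log\log(1/\gamma))$ steps with probability $1-\delta$, where $\gamma$ depends on the initial profile. They leave the worst case open. Their simulations of two deterministic rules do not decide between a polynomial and a polylogarithmic dependence on $1/\eps$.

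We drop the assumption on selection altogether. An adversary can always waste time on agents who have nothing to gain, so we use the two usual clocks that ignore such delays. The first counts \emph{$\eps$-improving} moves, made by agents who violate the $\eps$-approximate equilibrium condition. The second counts \emph{rounds}, in each of which every agent is selected.

\subsection{Our Results}
Let $\ell=\lceil\frac12\log_2(1/\eps)\rceil$ and $m=\min\{n-1,\lfloor\ell/2\rfloor\}$. Apart from an additive $\Theta(\log\log(1/\gamma))$, the worst-case number of $\eps$-improving moves is
\[
\Theta\left(\min\left\{\frac{n^3}{\eps},\frac{n^4}{\sqrt\eps}\right\}\right)\ \text{ if } n\ge8\ell,
\qquad\qquad
n^{\pm O(1)}\binom{\ell}{m}\ \text{ if } n<8\ell
\]
(Theorem~\ref{thm:main}). The upper bounds hold for every order of moves. The lower bounds come from sequences in which \emph{every} move is $\eps$-improving, so they bound the time needed to reach an $\eps$-approximate equilibrium.

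Both behaviors suggested by the simulations in~\cite{GG} therefore occur. For fixed $n$, the worst case is $\Theta(\log^{n-1}(1/\eps))$. Once there are about $\frac14\log_2(1/\eps)$ agents, it is polynomial in $1/\eps$, and the exponent for small $\eps$ is $1/2$.

For the second clock, $O(n^2\log(n/\eps)+\log\log(1/\gamma))$ rounds always suffice, and $\Omega(n^2\log(1/\eps))$ can be necessary (Theorem~\ref{thm:rounds}).

\paragraph{Intuition for the proofs.}
Let $s$ be the total output, and regard $s(1-s)$ as a value held by an extra node, the \emph{hub}. Outside a short warm-up, a best response replaces the mover's output and the hub by a common weighted average. The dynamics is thus an averaging process on a star. Two potentials on a logarithmic scale bound its total relative movement. This gives the bounds for many agents. It also lets us cut a trajectory into $O(n^4)$ pieces on which the weights are almost fixed, where a third potential gives the binomial bound.

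For the lower bounds, we split a displacement of the hub recursively into smaller ones, and the count obeys Pascal's rule. With many agents, each small displacement then drives a slow diffusion along a chain of agents. The whole construction can be repeated at $\Theta(n^2)$ scales.

\subsection{Related Work}
Ewerhart~\cite{Ewe} found the best-response potential on which~\cite{GG} is based. Ghosh~\cite{Gho} extended the random-selection result to convex costs and removed the condition $U<1/2$. He also analyzed best-case selection, proved a lower bound of $\Omega(n+\log(1/\eps)/\log n)$ for all selection rules, and showed convergence whenever every agent moves infinitely often. Elkind, Ghosh and Goldberg~\cite{EGG} study continuous-time dynamics. To our knowledge, the worst case over orders of moves had not been determined. Counting $\eps$-improving moves is familiar from congestion games~\cite{CS}, and $s(1-s)$ is the replacement function of aggregative game theory (cf.~\cite{CH}).

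We borrow several ideas from the study of averaging. Chazelle~\cite{Cha11,Cha19} bounds the number of large steps in general averaging systems, up to factors exponential in $n$. The potential in Lemma~\ref{lm:energy} is his~\cite{Cha19}. We give it a smaller base, with a different proof, which is what makes polynomial accuracy possible. The recursion in Lemma~\ref{lm:rec} adapts his lower bound to a star on which small moves are forbidden. G\"unt\"urk and Thao~\cite{GT} have related estimates for products of projections. The upper bound in Theorem~\ref{thm:rounds} uses the cut argument of Nedi\'c, Olshevsky, Ozdaglar and Tsitsiklis~\cite{NOOT}. Quadratic slowdowns like the one in its lower bound are known for averaging~\cite{OT} and for cyclic coordinate descent~\cite{SY}.

\section{Preliminaries}
We write $\lg$ for $\log_2$. Implied constants are absolute unless we say otherwise. Throughout, $n\ge3$ and $0<\eps<1/4$.

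\subsection{Lottery Contest}
Agent $i$ chooses an output $x_i\ge0$. With $s=\sum_jx_j$, her utility is $u_i(x)=x_i/s-x_i$, or $1/n$ if $s=0$. Any other common linear cost reduces to this one by rescaling.

\subsection{Best-Response Dynamics}
At each step one agent is selected. If the others produce $y$ in total, she moves to
\[
BR(y)=\begin{cases}a,&y=0,\\ \sqrt y-y,&0<y<1,\\ 0,&y\ge1.\end{cases}
\]
As in~\cite{GG}, the constant $a\in(0,1/4)$ stands in for the missing best response to $0$. Note that $BR\le1/4$. A move is \emph{null} if it changes nothing. Primes denote quantities after a move.

The sequence of selected agents is arbitrary. We cut it greedily into \emph{rounds}, each ending as soon as every agent has been selected in it. For an initial profile $x_0$, let
\[
\gamma=\min\big(\{a\}\cup\{x_{0,i},\,1-x_{0,i}\ :\ 0<x_{0,i}<1\}\big).
\]
Replacing this by the $\gamma$ of~\cite{GG} changes $\log\log(1/\gamma)$ by $O(1)$.

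\subsection{Equilibrium}
In the unique equilibrium, every agent produces $w^*=(n-1)/n^2$.
\begin{definition}
A profile $x$ is an \emph{$\eps$-approximate equilibrium} if $u_i(x)\ge(1-\eps)u_i(z,x_{-i})$ for all $i$ and $z\ge0$. A move by agent $i$ is \emph{$\eps$-improving} if $u_i(x)<(1-\eps)u_i(x')$.
\end{definition}
A profile with at most one positive output always admits an $\eps$-improving move, and at all other profiles $BR$ is an exact best response. So the $\eps$-approximate equilibria are exactly the profiles with no $\eps$-improving move. Utilities are at most $1$, so our upper bounds also cover moves with additive gain above $\eps$.

\subsection{An Averaging Process for Homogeneous Agents}
\begin{definition}
The \emph{hub} of a profile is $w=s(1-s)$. A move is \emph{regular} if $s,s'\in[1/2,1)$. A \emph{regular run} is a sequence of consecutive regular moves.
\end{definition}
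For a move from $x_i$ to $x_i'>0$, call $\Delta=|x_i'-x_i|$ its \emph{size} and $r=\Delta/x_i'$ its \emph{relative size}. Let $\mu(\lambda)=(1-4\lambda)^{-1/2}$, which is at least $1$ on $(0,1/4)$.

\begin{lemma}\label{lm:avg}
If the mover faces $y\in(0,1)$, her relative gain is
\begin{equation}\label{eq:gain}
\frac{u_i(x')-u_i(x)}{u_i(x')}=\frac{(s'-s)^2}{s(1-s')^2}=\frac ys\,r^2.
\end{equation}
If the move is regular, then with $\kappa=s+s'-1\in[0,1)$,
\begin{equation}\label{eq:avg}
x_i'=w'=\frac{w+\kappa x_i}{1+\kappa},\qquad x_i'-x_i=\int_{w'}^{w}\mu(\lambda)\,d\lambda.
\end{equation}
\end{lemma}
\begin{proof}
We have $s'=\sqrt y$, $x_i'=s'(1-s')$ and $x_i'-x_i=s'-s$. Substituting in $u_i(x')=(1-s')^2$ and $u_i(x)=1-y/s-s+y$ gives~\eqref{eq:gain}. A regular move has $y\in[1/4,1)$, and $w'-w=-\kappa(s'-s)$ gives the first part of~\eqref{eq:avg}. The second follows from $s=(1+\sqrt{1-4w})/2$.
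\end{proof}

Thus a regular $\eps$-improving move has $r>\sqrt\eps$. If $s\in[1/2,1)$ and all outputs are at most $1/4$, then $y\ge1/4$ and $y/s\ge1/2$. In that case all later moves are regular, and $r^2>2\eps$ implies that a move is $\eps$-improving.

\begin{lemma}\label{lm:floor}
In a regular run, the hub is always at least $2^{-n}$ times each of its earlier values.
\end{lemma}
\begin{proof}
Fix a time, and track the minimum of the hub and the outputs of the agents who have moved since then. By~\eqref{eq:avg}, it can decrease only when a new agent moves, and then by a factor of at most $2$.
\end{proof}

\section{Three or More Homogeneous Agents}
Let $T(n,\eps)$ be the largest number of $\eps$-improving moves in a regular run with $n$ agents.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $0<\eps<1/4$, $\ell=\lceil\lg(1/\sqrt\eps)\rceil$ and $m=\min\{n-1,\lfloor\ell/2\rfloor\}$.
\begin{enumerate}
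\item From every initial profile and under every order of moves, best-response dynamics makes $O(T(n,\eps)+\log\log(1/\gamma))$ $\eps$-improving moves. The second term cannot be removed.
\item $T(n,\eps)=O(\min\{n^3/\eps,\,n^4/\sqrt\eps\})$, and this is tight up to a constant factor if $n\ge8\ell$.
\item $T(n,\eps)=O\big(n^7\binom\ell m\big)$ and $T(n,\eps)=\Omega\big(m^{-26}\binom\ell m\big)$.
\end{enumerate}
All lower bounds are attained by sequences in which every move is $\eps$-improving.
\end{theorem}

\begin{corollary}
For fixed $n$, $T(n,\eps)=\Theta(\log^{n-1}(1/\eps))$. For fixed $\eps$, $T(n,\eps)=\Theta(n^3)$. For $\eps=2^{-n}$, $T(n,\eps)=2^{\Theta(n)}$.
\end{corollary}

We prove the theorem in five parts. The proofs of Lemmas~\ref{lm:warm}, \ref{lm:energy} and~\ref{lm:chain} are in the appendix.

\paragraph{Analysis Part 1 (Warm-Up Phase).}
\begin{lemma}\label{lm:warm}
Outside at most two regular runs, a trajectory has $O(n+\log\log(1/\gamma)+\log\log(1/\eps))$ $\eps$-improving moves. After $O(\log n+\log\log(1/\gamma))$ rounds, $s\in[1/2,1)$ and all outputs are at most $1/4$.
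\end{lemma}

From $(1/4,1/4,0,\dots,0)$, the last $n-2$ agents can each make a regular $\eps$-improving move, so $T(n,\eps)\ge n-2$. Adding idle agents with output $0$ shows that $T(n,\eps)\ge T(3,\eps)$, which is $\Omega(\ell)$ by statement~3. So Lemma~\ref{lm:warm} and statement~3 give the upper bound in statement~1.

For the necessity of $\log\log(1/\gamma)$, we use the two-agent example of~\cite{GG}. Start from $(\gamma,0,\dots,0)$ with $\gamma\le a$, and let agents $2$ and $1$ alternate. The first move is $\eps$-improving and gives $s=\sqrt\gamma$. Afterwards $s'=\sqrt{s(1-s)}\le\sqrt s$, so $s\le1/10$ for $\lg\lg(1/\gamma)-O(1)$ moves. During these moves $s'\ge3s$, so the gain~\eqref{eq:gain} is at least $\frac49(1-s)>\eps$.

\paragraph{Analysis Part 2 (Total Movement).}
\begin{lemma}\label{lm:total}
In a regular run, omit the first move of each agent. The other moves satisfy
\[
\sum\min\{r,1\}^2=O(n^3)\qquad\text{and}\qquad\sum r=O(n^4).
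\]
\end{lemma}
\begin{proof}
The omitted moves cut the rest of the run into at most $n$ phases. Fix a phase. Let $A$ be the set of agents who have already moved in the run, and let $H\le1/4$ be the largest value of the hub so far. The hub and the outputs of $A$ stay in $(0,H]$ throughout the phase. By Lemma~\ref{lm:floor}, the hub stays at least $\underline w=2^{-n}H$.

Put $\omega(\lambda)=1/(\lambda+\underline w)$. Then $\int_0^H\omega=\ln(1+2^n)\le n$. Also $\int_0^H\mu\omega\le\sqrt2\,n+4$, because $\mu\le\sqrt2$ below $1/8$, $\omega\le8$ above $1/8$, and $\int_0^{1/4}\mu=1/2$. Let $N(\lambda)$ count the agents of $A$ with output above $\lambda$, and let $\chi(\lambda)$ be the indicator of $w>\lambda$. The potentials
\[
\Phi_1=\int_0^H(N+\mu\chi)\,\omega,\qquad
\Phi_2=\int_0^H\left(\binom N2+\mu\chi N\right)\omega
\]
are non-negative, with $\Phi_1=O(n^2)$ and $\Phi_2=O(n^3)$.

Consider a move that replaces $x_i$ and $w$ by $c\ge\underline w$. Let $I$ be the interval between $x_i$ and $c$, and $J$ the interval between $c$ and $w$. By~\eqref{eq:avg}, $|I|=\int_J\mu=\Delta$.

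The change in $\Phi_1$ is $\int_I\omega-\int_J\mu\omega$ if $x_i<w$, and the negative of this if $x_i>w$. Subtract $\omega(c)\Delta$ from both integrals. Since $\omega$ decreases, the change is at least $\int_I|\omega-\omega(c)|$ in both cases. For $|\lambda-c|\le c$ we have $|\omega(\lambda)-\omega(c)|\ge|\lambda-c|/(6c^2)$. So $\Phi_1$ rises by at least $\min\{r,1\}^2/12$.

For $\Phi_2$, let $N_0$ be $N$ without the mover. The change is
\[
\int_I(N_0+\mu)\omega-\int_J\mu N_0\omega\quad\text{if }x_i<w,
\qquad
\int_J\mu(N_0+1)\omega-\int_IN_0\omega\quad\text{if }x_i>w.
\]
In both cases the first interval lies below $c$ and the second above it. As $N_0\omega$ is non-increasing, the terms containing $N_0$ have a non-negative sum. The remaining term is at least $\omega(c)\Delta\ge r/2$. Summing over moves and phases proves the lemma.
\end{proof}

Every regular $\eps$-improving move has $r>\sqrt\eps$, so the upper bound in statement~2 follows.

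\paragraph{Analysis Part 3 (Upper Bound for Few Agents).}
\begin{lemma}\label{lm:energy}
Let $k\ge1$, $1/2\le\theta<1$, $0<p\le1$ and $z=1/(\theta^{-p}-1)$. Start with $k+1$ numbers in an interval of length $D$. At each step, replace two of them, $b_-<b_+$, by two copies of some $c$ such that $\Delta:=\max\{c-b_-,\,b_+-c\}\le\theta(b_+-b_-)$. Then $\sum\Delta^p\le k^2z^{k-1}D^p$, where the sum is over all steps.
\end{lemma}

By Lemma~\ref{lm:total}, a regular run can be cut greedily into $O(n^4)$ pieces, each of which is a single move or has $\sum r\le1/100$. Fix a piece of the second kind, delete its null moves, and let $k$ be the number of agents who move in it.

Before each move, the hub and the mover's output lie in $[(1-r)c,(1+r)c]$, where $c$ is their new value. Hence, throughout the piece, the hub and these $k$ outputs lie in a fixed interval $[v,1.05v]$. Every $\eps$-improving move of the piece has $\Delta>2^{-\ell}v$.

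If $k=1$, there is one move. If $k=2$, the agents alternate. Since $BR$ is $\frac12$-Lipschitz on $[1/4,1]$, each move from the third on has at most half the size of the previous one. So at most $\ell+2=O(\binom\ell m)$ moves are $\eps$-improving.

Now let $k\ge3$. At all times $s\ge kv\ge ks(1-s)/1.05$. Thus $1-s\le1.05/k$ and $\kappa\ge1-2.1/k$. Lemma~\ref{lm:energy} applies to the hub and the $k$ outputs with $D=v$ and $\theta=2^{-\alpha}$, where $\alpha=\lg(2-2.1/k)$. Note that $\alpha>1/3$ and $1-\alpha=O(1/k)$. Given any $z_0\ge1$, define $p$ by $2^p=1+1/z_0$. Then
\[
\frac z{z_0}=1+\frac{2^p-2^{\alpha p}}{2^{\alpha p}-1}\le1+\frac{2(1-\alpha)}\alpha=1+O(1/k).
\]
The number of $\eps$-improving moves in the piece is therefore at most
\[
k^2z^{k-1}2^{p\ell}=O\big(n^2z_0^{\,n-1}(1+1/z_0)^\ell\big).
\]
If $m=n-1$, take $z_0=(\ell-m)/m$, which makes $z_0^{n-1}(1+1/z_0)^\ell$ equal to $\ell^\ell/(m^m(\ell-m)^{\ell-m})$. Otherwise $m=\lfloor\ell/2\rfloor<n$, and $z_0=1$ makes it $2^\ell$. By Stirling's formula, both are $O(\sqrt n\binom\ell m)$. Multiplying by the number of pieces gives the upper bound in statement~3.

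\paragraph{Analysis Part 4 (Lower Bound for Few Agents).}
We use one recursion in two settings. In each, we have a set of configurations (values of the agents and of the hub) that is closed under moves, and a notion of improving move. There are parameters $M\ge1$, $b,\tau>0$ and $k_0\ge1$ such that the following hold.
\begin{enumerate}
\item[(S1)] Each move has $x_i'=w'=(w+\kappa x_i)/(1+\kappa)$ with $1/M\le\kappa\le1$. A sequence of moves that lowers the hub by $\delta\ge0$ raises the sum of the agents' values by at most $M\delta$.
\item[(S2)] Every sequence of improving moves is finite.
\item[(S3)] Fewer than $k_0$ agents have a value above $b$. The move of agent $i$ is improving whenever $|x_i-w|>\tau$ and $\min\{x_i,w\}\le b+2\tau$.
\end{enumerate}
To \emph{settle} a set $S$ of agents is to let its members make improving moves until none is left. If $|S|\ge k_0$, some member has value at most $b$. By (S3), settling then ends with $w\le b+\tau$, and hence with all of $S$ within $\tau$ of $w$.

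A \emph{$(k,d)$-state} is a configuration together with an agent $j$ such that $x_j=w$, and a set $S$ of $k$ other agents whose values differ by at most $2\tau$ and are at most $w-d+3\tau$. Let $F(k,d)$ be the largest number of successive improving moves that $S\cup\{j\}$ can make from every such state. Put
\[
\rho_k=\frac k{(k+M)(1+M)}\le\frac12.
\]

\begin{lemma}\label{lm:rec}
If $k\ge k_0$ and $d>4\tau$, then $F(k,d)\ge1+F(k-1,d/2)$. If also $\rho_kd>4\tau$, then
\[
F(k,d)\ge1+F(k-1,d/2)+F(k,\rho_kd).
\]
\end{lemma}
\begin{proof}
Let the highest agent $i\in S$ move. Her value is at most $b+2\tau$ and more than $\tau$ below the hub, so the move is improving. She rises by at least $(d-3\tau)/2$. This gives a $(k-1,d/2)$-state, with $i$ and $S\setminus\{i\}$ in the roles of $j$ and $S$. Make $F(k-1,d/2)$ moves from it, and then settle $S$.

Agent $j$ has not moved, and the hub is now some $\delta\ge0$ below her. Each member of $S$ has gained at least $d-4\tau-\delta$. By (S1), $k(d-4\tau-\delta)\le M\delta$, so
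\[
\frac\delta{1+M}\ge\rho_k(d-4\tau)\ge\rho_kd-2\tau.
\]
If $\rho_kd>4\tau$, then $\delta>\tau$, so the move of $j$ is improving. It raises the hub by at least $\delta/(1+M)$. The hub is then at least $\rho_kd-3\tau$ above all of $S$, which gives a $(k,\rho_kd)$-state.
\end{proof}

We first apply this to the contest itself. Let $s_0=1-4/(3n+1)$ and $w_0=s_0(1-s_0)$. Give one agent output $w_0$ and every other agent $3w_0/4$. The total is $s_0$, so the hub is $w_0$.

The configurations are the profiles with $s\in[1/2,1)$ whose hub and outputs lie in $[3w_0/4,w_0]$, and improving means $\eps$-improving. All moves are regular. By Lemma~\ref{lm:avg}, (S1) holds with $M=\mu(w_0)=(3n+1)/(3n-7)\le5$. Part~2 gives (S2). Condition (S3) holds with $b=w_0$, $k_0=1$ and $\tau=3\sqrt\eps\,w_0$, since $|x_i-w|>\tau$ implies $r>\frac32\sqrt\eps$. For $k\le n-1$,
\[
1/\rho_k\le2(1+5/k)(1+4/k)\le2^{1+13/k}.
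\]

The initial profile is an $(m,d)$-state with $d=w_0/4>2^{\ell-7}\cdot4\tau$. Unroll Lemma~\ref{lm:rec}, taking its last term $j_k$ times at level $k$. This shows that $F(m,d)$ is at least the number of vectors $(j_1,\dots,j_m)$ of non-negative integers with
\begin{equation}\label{eq:budget}
\sum_{k=1}^m(1+13/k)\,j_k\le\ell-7-m.
\end{equation}

We may assume $\ell\ge32$, since $T(n,\eps)\ge1$. Put
\[
\beta=\frac{26}{m+1}\sum_{k=1}^m\frac1k,\qquad J=\left\lfloor\frac{\ell-7-m}{1+\beta}\right\rfloor.
\]
There are $\binom{J+m}m$ vectors with $\sum_kj_k\le J$, and each coordinate has mean $J/(m+1)$ over them. By Markov's inequality, at least half of them have $\sum_k13j_k/k\le\beta J$, and these satisfy~\eqref{eq:budget}. Finally, $J+i\ge(\ell-m+i-8)/(1+\beta)$ for $i\ge1$, so
\[
\frac{\binom{J+m}m}{\binom\ell m}=\prod_{i=1}^m\frac{J+i}{\ell-m+i}
\ge e^{-\beta m}\left(1-\frac{16}\ell\right)^{\ell/2}=\Omega(m^{-26}).
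\]
This proves the lower bound in statement~3.

\paragraph{Analysis Part 5 (Lower Bound for Many Agents).}
Let $\eta=\sqrt\eps$. In the \emph{ideal star}, the agents and the hub hold arbitrary positive values. A move replaces $x_i$ and $w$ by their mean, and it is improving if $|x_i-w|>\eta(x_i+w)$. Condition (S1) holds with $M=1$. So does (S2), because values stay bounded away from $0$ and a move of size $\Delta$ lowers the sum of squares by $2\Delta^2$.

\begin{lemma}\label{lm:transfer}
Every finite sequence of improving moves in an ideal star with at most $n-4$ agents yields a regular run of as many $\eps$-improving moves in the contest.
\end{lemma}
\begin{proof}
Multiply the agents' initial values by a small $\lambda>0$. Let four more agents share equally the amount needed to make $s=1-\lambda\bar w$, where $\bar w$ is the initial ideal hub. Give any remaining agents output $0$. All outputs are at most $1/4$, so all moves are regular.

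Along the given sequence, the hub and the movers' outputs are $O(\lambda)$, so $\kappa\to1$ and $y/s\to1$ as $\lambda\to0$. After division by $\lambda$, these values converge to the ideal ones. Each gain~\eqref{eq:gain} converges to the ideal $(x_i-w)^2/(x_i+w)^2$, which exceeds $\eps$.
\end{proof}

\begin{lemma}\label{lm:chain}
In the ideal star, let $g\ge32$ be even and $R\ge20g\tau$. Suppose that $g$ agents and the hub lie in an interval of length $2R$, and that $g/2$ of these agents exceed the other $g/2$ by at least $R$. Then they can make at least $2^{-16}g^3$ successive moves, each with $|x_i-w|>\tau$.
\end{lemma}

\begin{lemma}\label{lm:scale}
Let $\eps\le2^{-128}$, and let $K\ge2\ell$ be a multiple of $4$. In the ideal star, take a set $P$ of $K$ agents and another agent $j$ with value $v$. If the values of $P$, $j$ and the hub sum to at most $3v$, then $P\cup\{j\}$ can make $\Omega(\min\{K/\eta^2,\,K^2/\eta\})$ successive improving moves.
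\end{lemma}
\begin{proof}
Use the configurations of $P$, $j$ and the hub with sum at most $3v$. Put $k_0=K/4$, $b=12v/K$ and $\tau=3\eta b$. Condition (S3) holds because $k_0b=3v$ and $\tau/(2b+5\tau)\ge\eta$.

Settle $P$. As $K\ge128$, the hub and all of $P$ are now at most $2b\le v/4$. The move of $j$ is then improving, and it produces a $(K,v/4)$-state. Let $g$ be the largest even integer with $g\le\min\{K/4,\,2^{-14}/\eta\}$, so that $g\ge32$. We claim that
\begin{equation}\label{eq:base}
F(k,d)\ge2^{-18}Kg^2\qquad\text{if }k\ge K/2\text{ and }d\ge24Kg\tau.
\end{equation}

To see this, take a $(k,d)$-state whose set $S$ has largest value $x^*$. Choose disjoint sets $S^+,S^-\subseteq S$ of size $K/4$, and settle $S^+$. Let $\tilde w\le b+\tau$ be the new hub, and put $G=\tilde w-x^*+3\tau$. Each member of $S^+$ has gained at most $G$, and the hub has lost at least $d-G$. The sum is conserved, so $G\ge d/K$ and $R:=G-4\tau\ge20g\tau$.

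Now $S^+$ lies at least $R$ above $S^-$. Both sets and the hub lie in $[x^*-2\tau,\tilde w+\tau]$, which has length at most $2R$. Apply Lemma~\ref{lm:chain} in turn to $\lfloor K/(2g)\rfloor$ disjoint groups, each with $g/2$ agents from each set. All these moves are improving by (S3). This proves~\eqref{eq:base}.

Finally, unroll Lemma~\ref{lm:rec} from $F(K,v/4)$ to depth $h=\lfloor\lg(2^{-14}/(g\eta))\rfloor$, noting that $0\le h\le\ell\le K/2$. Each level lowers $k$ by at most $1$ and multiplies $d$ by at least $\frac12(1-2/K)$. So every term that arises has $k\ge K/2$ and
\[
d\ge2^{-h}v/16\ge1024g\eta v\ge24Kg\tau.
\]
Hence $F(K,v/4)\ge2^{h-18}Kg^2=\Omega(Kg/\eta)$, as required.
\end{proof}

Let $n\ge8\ell$ and $K=4\lfloor(n-4)/12\rfloor$. If $\eps\le2^{-128}$, then $K\ge2\ell\ge128$. For larger $\eps$ the target is $\Omega(n^3)$, so we may again assume $K\ge128$. Take an ideal star with three sets of $K$ agents: a pool $P$, a ladder, and feeders. We run one stage for each feeder.

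Let $Z$ be the total value of the pool, the ladder and the hub at the start of a stage. The feeder of this stage has not yet moved, so we can choose her initial value to make her move raise the hub to some $v_0\ge2^{K+2}Z$. Next, the ladder agents $1,\dots,K$ move in order and receive values $v_1,\dots,v_K$. We have $v_i\ge v_{i-1}/2$, hence $v_i\ge4Z$ and $v_i\le\frac58v_{i-1}$. In each of these moves one value is at least four times the other, so all are improving.

We now process the ladder agents in the order $i=K,\dots,1$, using only $P\cup\{i\}$ for agent $i$. Just after her move above, the hub, the pool and ladder agents $i,\dots,K$ held at most $2v_i+Z\le3v_i$ in total. This sum is unchanged when her turn comes. If $\eps\le2^{-128}$, we apply Lemma~\ref{lm:scale} with $v=v_i$. There are $K^2$ applications in all, which give $\Omega(\min\{K^3/\eta^2,\,K^4/\eta\})$ moves.

If $2^{-128}<\eps<1/4$, we process agent $i$ by settling $P$, moving $i$, and settling $P$ again. A settled pool is within a factor $3$ of the hub. So the hub is at most $9v_i/K\le v_i/4$ before the move of $i$, and this move is improving. Afterwards the pool and the hub hold between $v_i/2$ and $3v_i$, so every member of $P$ ends between $v_i/(18(K+1))$ and $27v_i/(K+1)$. Since $(8/5)^{14}>18\cdot27$, every member of $P$ moves at least once for every $14$ ladder agents processed. This gives $\Omega(K^3)$ moves in all.

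By Lemma~\ref{lm:transfer}, statement~2 follows. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Convergence in Rounds}
The long sequences above keep some agents waiting for a long time. The next theorem shows that this is unavoidable.

\begin{theorem}\label{thm:rounds}
Under every order of moves, all profiles after $O(n^2\log(n/\eps)+\log\log(1/\gamma))$ rounds are $\eps$-approximate equilibria. For every $n\ge3$ and $\eps\le n^{-24}$, some regular run needs $\Omega(n^2\log(1/\eps))$ rounds to reach one.
\end{theorem}
In particular, round-robin play takes $O(n^3\log(n/\eps)+n\log\log(1/\gamma))$ steps.

\begin{proof}
\emph{Upper bound.} By Lemma~\ref{lm:warm}, assume that $s\in[1/2,1)$ and all outputs are at most $1/4$. Let $D$ be the length of the smallest interval containing the outputs and the hub, and let $s^*=nw^*$. This interval contains $w^*$, because $w-w^*$ and $s-s^*=\sum_i(x_i-w^*)$ have opposite signs or both vanish. In our coordinates, the potential of~\cite{Ewe,GG} is
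\[
f=\frac12\sum_i(x_i-w^*)^2+\int_{w^*}^w(\lambda-w^*)\mu(\lambda)\,d\lambda\ \le\ \frac{nD^2}2+D|s-s^*|\ \le\ 2nD^2.
\]
By~\eqref{eq:avg}, a move with new value $c$ lowers $f$ by $\frac12(x_i-c)^2+\int_c^w(\lambda-c)\mu(\lambda)\,d\lambda\ge\frac18(x_i-w)^2$.

Sort the $n+1$ values at the start of a round. Each of the $n$ gaps between them splits the nodes into two sides. Some move of the round pairs the two sides, and until the first such move all values stay on their side of the gap. So a move that is first for several gaps has $|x_i-w|$ at least their sum. The squares of the gaps sum to at least $D^2/n$. Hence the round lowers $f$ by at least $D^2/(8n)\ge f/(16n^2)$.

After $O(n^2\log(n/\eps))$ rounds, $f\le\eps(w^*)^2/32$. From then on, all values are within $\sqrt\eps\,w^*/4$ of $w^*$, so every possible move has $r<\sqrt\eps$.

\emph{Lower bound.} Repeat the cycle $2,3,\dots,n,n-1,\dots,1$, starting with $w=x_1<\dots<x_n$. Let $d_i=x_{i+1}-x_i$ and $\theta=\kappa/(1+\kappa)$. On the way up, the move of agent $i+1$ multiplies $d_i$ by $\theta$ and passes the rest to $d_{i+1}$. On the way down, the move of agent $i$ multiplies $d_i$ by $\theta$ and passes the rest to $d_{i-1}$. Amounts passed beyond the ends are lost.

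At equilibrium $\theta$ equals $\theta_*=(n-2)/(2n-2)\in[1/4,1/2)$. Let $\beta=1-\theta_*$, and let $E$ be the shift $(Ed)_i=d_{i-1}$ on $\mathbb R^{n-1}$. If $\theta$ always equaled $\theta_*$, a cycle would multiply $d$ by the symmetric, entrywise positive matrix
\[
Q=\theta_*^2\big[(I-\beta E)(I-\beta E^{\top})\big]^{-1}.
\]
The vector $q_i=\sin(\pi i/n)$ satisfies
\[
\|(I-\beta E^\top)q\|^2\le(1+\beta^2-2\beta\cos(\pi/n))\|q\|^2\le(\theta_*^2+\pi^2/n^2)\|q\|^2.
\]
So the Perron eigenvalue of $Q$ is at least $\exp(-160/n^2)$.

Take the initial gaps proportional to the Perron vector, with sum $D_0=n^{-4}/8$. The condition $w=x_1$ reads $ns(1-s)+\sum_i(x_i-x_1)=s$, which has a solution $s\in(s^*,1)$. All values then stay within $D_0$ of $w^*$, hence below $1/4$, and $|s-s^*|\le nD_0$. So $\theta\ge(1-n^{-3})\theta_*$ and $1-\theta\ge(1-n^{-3})\beta$ at every move.

Each entry of the true matrix of a cycle is a sum of products of at most $2n$ such factors. That matrix is therefore entrywise at least $\exp(-4/n^2)Q$. After $t$ cycles, $D\ge D_0\exp(-164t/n^2)$, and $D$ never increases. At an $\eps$-approximate equilibrium, every move has $r^2\le2\eps$, which forces $D\le2\sqrt\eps$. Since $D_0/(2\sqrt\eps)\ge\eps^{-1/6}$, reaching one takes $\Omega(n^2\log(1/\eps))$ cycles. Every cycle completes a round.
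\end{proof}

\section{Conclusion and Open Problems}
We bounded the convergence of best-response dynamics for homogeneous agents without any assumption on the order of moves. The number of $\eps$-improving moves is determined up to a constant factor for $n\ge8\ell$ and for each fixed $n$. The number of rounds is determined up to a constant factor for $\eps\le n^{-24}$. The following questions remain.
\begin{enumerate}
\item For growing $n<8\ell$, our bounds on $T(n,\eps)$ differ by a factor polynomial in $n$, and hence polylogarithmic in $1/\eps$. We did not optimize the exponents. What is the exact order?
\item Our upper bounds cover the lexicographic and myopic rules simulated in~\cite{GG}, but our lower bounds use other orders. Do those rules attain the worst case?
\item What is the worst case for the convex costs studied in~\cite{Gho}?
\end{enumerate}

\appendix
\section{Omitted Proofs}

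\begin{proof}[Proof of Lemma~\ref{lm:warm}]
We ignore null moves, except when counting rounds. A move with $y\ge1$ sets an output to $0$, so at most $n$ moves precede the first move with $y<1$. Let $t_1$ be the time just after that move. From $t_1$ on, $0<s<1$, and the latest mover has output $s(1-s)$ or $a=s$. The next mover is a different agent, so
\begin{equation}\label{eq:low}
y\ge s(1-s),\qquad s'\ge\sqrt{s(1-s)}.
\end{equation}

Call a time $t\ge t_1$ \emph{low} if $s<1/2$. At a low time the latest mover faced $y<1/4$, so all outputs are at most $1/4$, and this persists. A move from $s\ge1/2$ to $s'<1/2$ requires the mover's output to exceed $1/4$. So the low times form a single interval. The moves after $t_1$ that neither start nor end in it form at most two regular runs.

We claim that $s\ge2^{-n-2}\gamma$ at the first low time. If that time is $t_1$, then $s$ is $a$ or the square root of a positive sum of initial outputs, so $s\ge\gamma$. Otherwise, a regular run starting at $t_1$ is followed by the first move of an agent $i$ with $x_{0,i}>1/4$. It suffices to show that she faces $y\ge2^{-n-2}\gamma$. Consider the agents with positive output who have not moved by time $t_1$. Their outputs lie in $[\gamma,1-\gamma]$, and there are three cases.
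\begin{itemize}
\item One of them other than $i$ has still not moved when $i$ moves. Then $y\ge\gamma$.
\item One of them moves during the run. She faces at most $1-\gamma$, so her move makes $s\le1-\gamma/2$ and $w\ge\gamma/4$.
\item Agent $i$ is the only one. Then $s=\sqrt{x_{0,i}}\le1-\gamma/2$ at time $t_1$, and again $w\ge\gamma/4$.
\end{itemize}
In the last two cases, Lemma~\ref{lm:floor} and~\eqref{eq:low} prove the claim.

At low times, \eqref{eq:low} gives $s'>s$ and $2s'\ge\sqrt{2s}$. So $s\ge1/4$ after $O(\log n+\log\log(1/\gamma))$ moves. With $\zeta=1-2s$, it also gives $\zeta'\le\zeta^2$. By~\eqref{eq:gain}, a move between low times with $s\ge1/4$ has gain at most $4\zeta^2$. Hence only $O(\log\log(1/\eps))$ such moves are $\eps$-improving. This proves the first statement.

For the second, the last mover of the first round would face $y=0$ if all earlier movers had faced $y\ge1$. So by the end of that round $t_1$ has passed, and all outputs are at most $1/4$. Each later round that starts at a low time contains a non-null move. Thus $s\ge1/4$ after $O(\log n+\log\log(1/\gamma))$ rounds. If all times of one further round were low, every agent would end it with output at least $3/16$. That would give $s\ge9/16$, a contradiction.
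\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:energy}]
Note that $z\ge1$ and $z/(1+z)=\theta^p$. For increasingly sorted vectors $v,v'$ indexed by $0,\dots,k$, and for real $u$, define
\[
U(v,u)=\sum_jz^j(v_j-u)_+^p,\qquad V(v,v')=\sum_{i,j}z^{j-i-1}(v_j-v_i')_+^p.
\]
Initially $0\le V(v,v)\le k^2z^{k-1}D^p$. We show that a step from $v$ to $v'$ lowers this potential by at least $\Delta^p$.

Fix $u$, and let $\psi(\lambda)=(\lambda-u)_+^p$. Then $U(v,u)=\int\sum_{j:v_j>\lambda}z^j\,d\psi(\lambda)$. Let $N_0(\lambda)$ count the untouched entries above $\lambda$, and put $j_0=k-N_0(c)-1$, so that $v'_{j_0}=c$. For $\lambda\in(b_-,c)$, the step adds $z^{k-N_0(\lambda)-1}\le z^{j_0}$ to the integrand. For $\lambda\in(c,b_+)$, it removes $z^{k-N_0(\lambda)}\ge z^{j_0+1}$. Therefore
\begin{equation}\label{eq:U}
U(v,u)-U(v',u)\ge z^{j_0}\big[z\psi(b_+)+\psi(b_-)-(1+z)\psi(c)\big].
\end{equation}
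The bracket is non-negative. Indeed, let $B_\pm=(b_\pm-u)_+$. Then $(c-u)_+\le\theta B_++(1-\theta)B_-$, and concavity of $t\mapsto t^p$ gives
\[
(\theta B_++(1-\theta)B_-)^p-(\theta B_+)^p\le B_-^p-(\theta B_-)^p.
\]
Thus $\psi(c)\le\theta^p\psi(b_+)+(1-\theta^p)\psi(b_-)$, as needed. For $u=c$, the right side of~\eqref{eq:U} is $z^{j_0+1}(b_+-c)^p$.

Multiply~\eqref{eq:U} at $u=v_i'$ by $z^{-i-1}$ and sum over $i$. This gives $V(v',v')\le V(v,v')-(b_+-c)^p$. Reflecting the real line turns $U(v',\cdot)\le U(v,\cdot)$ into
\[
\sum_iz^{-i}(u-v_i')_+^p\le\sum_iz^{-i}(u-v_i)_+^p\qquad\text{for all }u.
\]
Multiplying this at $u=v_j$ by $z^{j-1}$ and summing gives $V(v,v')\le V(v,v)$. So the potential falls by at least $(b_+-c)^p$. It is invariant under reflection, so it also falls by at least $(c-b_-)^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:chain}]
Translate the interval to $[0,2R]$, and number the agents $1,\dots,g$ with the lower half first. A \emph{trip} visits $1,2,\dots,g$ and then returns through $g-1,\dots,1$. A visited agent moves if and only if $|x_i-w|>\tau$, so after each visit $|x_i-w|\le\tau$.

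Let $Y$ be the total size of the moves on the return part of a trip. Repeat trips, stopping after the first one with $Y<g\tau$. Such a trip exists, since each move lowers the sum of squares by at least $\tau^2/2$. Each agent ends within $\tau$ of a value taken by the hub on that last return. So all $g$ agents end in an interval of length $(g+2)\tau\le R/4$.

Let $i_0=(g+1)/2$, let $p$ be the agent being visited, and put
\[
\Lambda=\sum_i(i-i_0)x_i+(p-i_0)w.
\]
A move leaves $\Lambda$ unchanged. Passing from $i$ to $i+1$ adds the current hub, which is within $\tau$ of $x_i$. Passing back from $i+1$ to $i$ subtracts the current hub. This is within $\max\{\tau,2\Delta\}$ of the same $x_i$, where $\Delta\ge0$ is the size of the move that follows at $i$, if any. So a trip changes $\Lambda$ by at most $2g\tau+2Y$, which is at most $4Y$ on all trips but the last. If $Y_{\rm all}$ is the total size of all moves, the overall change is at most $4Y_{\rm all}+2g\tau$.

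On the other hand, pairing $i$ with $g+1-i$ shows that $\sum_i(i-i_0)x_i$ is initially at least $g^2R/8$ and finally at most $g^2R/32$. The term $(p-i_0)w$ changes by at most $gR$ overall. Hence
\[
4Y_{\rm all}\ge\tfrac3{32}g^2R-2gR\ge\tfrac1{32}g^2R.
\]
The sum of squares starts at most $8gR^2$ and falls by $2\Delta^2$ per move, so $\sum\Delta^2\le4gR^2$. By the Cauchy--Schwarz inequality, the number of moves is at least $Y_{\rm all}^2/(4gR^2)\ge2^{-16}g^3$.
\end{proof}

\end{document}
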